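\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbb D}
\newcommand{\prob}{\mathbf P}
\newcommand{\expe}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\0}{\mathbf 0}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Sexc}{S^{\mathrm{exc}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the existence of special exceptional times
for dynamical random walk on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amir and Hoffman \cite{AH} proved that dynamical random walk on $\Z^2$ almost
surely has times at which it makes finitely many visits to the origin and
infinitely many to the neighbors of the origin, and that these times form a set
of Hausdorff dimension one.

We give a short, self-contained proof of their theorem. We ask that the $j$th
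gap between visits to the neighbors of the origin be longer than $2^j$. The
conditional probability of this event is a martingale that moves only when the
walk is near the origin. Two versions of the walk are seldom there at the same
step, and this gives the required second moment bound.
\end{abstract}

\section{Introduction}

In dynamical random walk on $\Z^2$ the steps of a simple random walk are
refreshed independently as a time parameter $t$ increases. At a fixed time the
walk is recurrent, but at some random times it behaves differently.

To define the model, let
$$\dd=\{(1,0),(-1,0),(0,1),(0,-1)\}.$$
Let $(X_n(t))_{t\ge0}$, $n\ge1$, be independent right continuous processes. Each
starts at a uniform element of $\dd$ and takes a fresh uniform value whenever its
own rate one Poisson clock rings. The walk at time $t$ is
$$S_n(t)=X_1(t)+\dots+X_n(t),\qquad n\ge0.$$

The model is due to Benjamini, H\"aggstr\"om, Peres and Steif \cite{BHPS}, who
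found exceptional times of recurrence in dimensions three and four and ruled them
out in higher dimensions. In the plane, Hoffman \cite{H} found a set of times of
dimension one at which the walk never returns to the origin. For a one
dimensional variant with exceptional times see \cite{PR}.

Steif and Berger asked whether the planar walk can stop visiting the origin and
still return to $\dd$ infinitely often. Amir and Hoffman \cite{AH} showed that it
can. Their proof, the only one we know of, cuts the walk into segments on two
scales and controls its position at the end of each segment. It needs hitting
probabilities with exact leading constants, several lemmas from \cite{H}, and a
delicate estimate for two walks that both hit $\dd$ and miss the origin in the
same segment.

The proof given here needs none of these. It uses hitting probabilities only for
a single walk and only up to constant factors, and these are derived from
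Stirling's formula. Everything involving two walks comes down to a bound on their
positions at one given step.

We keep the two part plan of \cite{H,AH}. We first construct events whose
correlation at two times is small (Theorem \ref{corr}), and then apply the second
moment method. What is new is the choice of events and the proof of the
correlation bound. We write the correlation as a sum, over the steps $n$, of
covariances of martingale increments. The $n$th increment has size at most
$n^{o(1)}$, and it vanishes unless the walk is within distance $n^{o(1)}$ of the
origin. For fixed $t>0$ the walks at times $0$ and $t$ are both that close with
probability at most $n^{-2+o(1)}$, so the sum converges with room to spare.

The tools themselves are familiar. Hammond, Pete and Schramm \cite{HPS} use
normalized conditional probabilities as martingales to study exceptional times of
dynamical percolation. Stopping a Doob martingale when a typical event fails is a
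standard device in concentration of measure; see for example \cite{W}. The
sources of the remaining arguments are given where they are used.

\section{Definitions, Notation and Main Results}

As in \cite{AH}, let
$$\Sexc=\big\{t\ge0:\ S_n(t)\in\dd\text{ for infinitely many }n,\
S_n(t)=\0\text{ for finitely many }n\big\}.$$

\begin{thm}[Amir and Hoffman]\label{main}
Almost surely $\Sexc$ is nonempty and has Hausdorff dimension $1$.
\end{thm}

We first define some events for a single simple random walk $(S_n)$ started at
$\0$. Let $\F_n$ be generated by its first $n$ steps. Let
$$1=\sigma_0<\sigma_1<\sigma_2<\cdots$$
be the steps at which the walk is in $\dd$, and let $T_j=\sigma_j-\sigma_{j-1}$.
If the visit $\sigma_j$ does not exist, put $\sigma_j=T_j=\infty$. By recurrence
this has probability zero. The lattice rotations permute $\dd$ transitively, so
by the strong Markov property the gaps $T_j$ are identically distributed and
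$T_j$ is independent of $\F_{\sigma_{j-1}}$. Write
$$q(L)=\prob(T_1>L).$$

The event that we want to impose, and its probability, are
$$A_k=\{T_j>2^j\text{ for }1\le j\le k\},\qquad
p_k=\prob(A_k)=\prod_{j=1}^k q(2^j).$$
We also use the events
$$G_j=\Big\{2^{j^{3/2}}<\max_{1\le i\le j}T_i\le 2^{j^4}\Big\},$$
which are typical given $A_k$. For $k\ge J$, where $J$ is an absolute constant
chosen in Lemma \ref{first}, set
$$E_k=A_k\cap\bigcap_{j=J}^kG_j .$$
The events $E_k$ decrease with $k$. On $E_k$ we have
$\sigma_k\le N_k:=1+k2^{k^4}$, so $E_k$ depends only on the first $N_k$ steps.

An argument $(t)$ indicates that an event or random variable is evaluated on the
walk at time $t$. A return to the origin is preceded and followed by a visit to
$\dd$, so it produces a gap equal to $2$. If all the $E_k$ occur, then every gap
is finite and larger than $2$. Hence
\begin{equation}\label{implies}
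\text{if $E_k(t)$ occurs for all $k\ge J$, then $t\in\Sexc$.}
\end{equation}
We will deduce Theorem \ref{main} from the following estimate.

\begin{thm}\label{corr}
For each $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that for all
$k\ge J$ and $0<t\le1$,
$$\prob\big(E_k(0)\cap E_k(t)\big)\le C_\alpha\, t^{-\alpha}\,\prob(E_k)^2 .$$
\end{thm}

Logarithms are to base $2$, and $|x|$ is the Euclidean norm. Positive constants
$c$ and $C$ may change from one use to the next. They are absolute unless a
subscript shows a dependence.

\section{Proof of Theorem \ref{corr}}

After two random walk estimates, we show that $E_k$ has at least half the
probability of $A_k$. We then construct the martingale and use it to prove the
theorem.

\subsection{Two Random Walk Lemmas}

The sum and the difference of the coordinates of $S_n$ are independent simple
random walks on $\Z$. Stirling's formula therefore gives
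\begin{equation}\label{local}
\max_x\prob(S_n=x)\le\frac{C}{n+1}\quad(n\ge0),\qquad
\prob(S_{2n}=\0)\ge\frac cn\quad(n\ge1).
\end{equation}
The first lemma is proved by the last exit argument of Dvoretzky and Erd\H os
\cite{DE}.

\begin{lemma}\label{tail}
For all $L\ge2$ we have $c/\log L\le q(L)\le C/\log L$.
\end{lemma}

\begin{proof}
It suffices to treat large integers $L$, since $q$ is positive and nonincreasing.
Let $u_i=\prob(S_{i+1}\in\dd)=4\prob(S_{i+2}=\0)$. By \eqref{local},
$u_i\le C/(i+1)$ and $\sum_{i=0}^Lu_i\ge c\log L$. Splitting according to the
last visit to $\dd$ among $S_1,\dots,S_{m+1}$ gives
$$1=\sum_{i=0}^m u_i\,q(m-i).$$
With $m=L$ this yields $1\ge c\,q(L)\log L$. With $m=L^2+L$ it yields
$$1\le q(L)\sum_{i=0}^{L^2}u_i+\sum_{i=L^2+1}^{L^2+L}u_i
\le C\,q(L)\log L+\frac CL,$$
which is the lower bound for large $L$.
\end{proof}

The second lemma is our only estimate for two walks. As in \cite{BHPS,H}, we
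condition on which steps have been refreshed.

\begin{lemma}\label{pair}
For all $\alpha\in(0,1)$, $0<t\le1$, $n\ge1$ and $x,y\in\Z^2$,
$$\prob\big(S_n(0)=x,\ S_n(t)=y\big)\le C\,n^{-1-\alpha}\,t^{-\alpha}.$$
\end{lemma}

\begin{proof}
Let $R$ be the number of the first $n$ clocks that ring by time $t$. It is
binomial with parameters $n$ and $r=1-e^{-t}\ge t/2$, and it is independent of
the walk at time $0$. Given the clocks and the walk at time $0$, the point
$S_n(t)$ is a constant plus $R$ independent uniform steps. Two applications of
\eqref{local} bound the probability in question by $Cn^{-1}\expe[1/(R+1)]$.
Finally,
\[
\expe\Big[\frac1{R+1}\Big]=\frac{1-(1-r)^{n+1}}{(n+1)r}
\le\min\Big(1,\frac2{nt}\Big)\le 2(nt)^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{Estimating $\prob(E_k)$}

\begin{lemma}\label{first}
The constant $J$ can be chosen so that $\prob(E_k)\ge p_k/2$ for all $k\ge J$.
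\end{lemma}

\begin{proof}
Given $A_k$, the gaps $T_1,\dots,T_k$ are still independent. For $i\le k$ and
$L\ge2^i$ we have $\prob(T_i>L\mid A_k)=q(L)/q(2^i)$, which by Lemma \ref{tail}
lies between $ci/\log L$ and $Ci/\log L$. So for $j\le k$,
$$\prob(G_j^c\mid A_k)\le\prod_{i=1}^j\Big(1-\frac{ci}{j^{3/2}}\Big)
+\sum_{i=1}^j\frac{Ci}{j^4}\le e^{-c\sqrt j/2}+\frac C{j^2}.$$
The right side is summable and does not depend on $k$. Choose $J$ so that its sum
over $j\ge J$ is at most $1/2$.
\end{proof}

\subsection{A Martingale That Moves Only Near the Origin}

Fix $k\ge J$ and consider the nonnegative martingale
$$M_n=\frac{\prob(A_k\mid\F_n)}{p_k},\qquad n\ge1.$$
Let $\kappa$ be the least $j\in\{J,\dots,k\}$ for which $G_j$ fails, with
$\kappa=k$ if there is none. Since $G_j\in\F_{\sigma_j}$, the step
$\sigma_\kappa$ is a stopping time. Put
$$Z_n=M_{\min(n,\sigma_\kappa)},\qquad \Delta_n=Z_{n+1}-Z_n .$$
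Then $(Z_n)$ is a bounded nonnegative martingale. The gaps are independent of
$\F_1$, so $Z_1=1$. On $E_k$ we have $\sigma_\kappa=\sigma_k\le N_k$ and
$M_{\sigma_k}=1/p_k$. Therefore
\begin{equation}\label{dominate}
\ind_{E_k}\le p_k\,Z_{N_k}.
\end{equation}

\begin{lemma}\label{increment}
For each $\eps>0$ there is a constant $C_\eps$, not depending on $k$, such that
for all $n\ge1$, almost surely,
$$|\Delta_n|\le C_\eps n^{\eps}\,\ind\{|S_n|\le C_\eps n^{\eps}\}.$$
\end{lemma}

\begin{proof}
For $1\le j\le k$, independence of the later gaps gives
$\prob(A_k\mid\F_{\sigma_j})=\ind_{A_j}\,p_k/p_j$. By the tower property,
\begin{equation}\label{formula}
M_m=\frac{\prob(A_j\mid\F_m)}{p_j}\qquad\text{on the event }\{m\le\sigma_j\}.
\end{equation}

If $n\ge\sigma_\kappa$ then $\Delta_n=0$. Otherwise $\sigma_{j-1}\le n<\sigma_j$
for some $1\le j\le\kappa$, and $\Delta_n=M_{n+1}-M_n$. Formula \eqref{formula}
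applies to both $m=n$ and $m=n+1$, so $|\Delta_n|\le1/p_j$.

Suppose also that $|S_n|>2^j$. The walk has then taken at least $2^j$ steps since
it was in $\dd$, so $T_j>2^j$ whatever its later steps are. The gaps
$T_1,\dots,T_{j-1}$ are already known as well. Thus the first $n$ steps decide
whether $A_j$ occurs, and \eqref{formula} gives $\Delta_n=0$. We have shown that
$$|\Delta_n|\le p_j^{-1}\,\ind\{|S_n|\le2^j\}.$$

It remains to bound $p_j^{-1}$ and $2^j$ by $C_\eps n^\eps$. By Lemma \ref{tail}
both are at most $(Cj)^j$. For $j\le J$ this is bounded by a constant. For $j>J$
we have $J\le j-1<\kappa$, so $G_{j-1}$ occurs and
$n\ge\sigma_{j-1}>2^{(j-1)^{3/2}}$. Since $j\log(Cj)=o(j^{3/2})$,
\[
(Cj)^j\le C_\eps\,2^{\eps(j-1)^{3/2}}\le C_\eps n^\eps.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{corr}}

\begin{proof}
Fix $k$ and $t$, and let $\mathcal H_n$ be generated by $X_i(0)$ and $X_i(t)$ for
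$i\le n$. Each of $X_{n+1}(0)$ and $X_{n+1}(t)$ is uniform and independent of
$\mathcal H_n$. So $Z_n(0)$ and $Z_n(t)$ are both martingales for the filtration
$(\mathcal H_n)$, and their increments at different steps are orthogonal. With
\eqref{dominate} this gives
$$\frac{\prob(E_k(0)\cap E_k(t))}{p_k^2}\le\expe\big[Z_{N_k}(0)Z_{N_k}(t)\big]
=1+\sum_{n=1}^{N_k-1}\expe\big[\Delta_n(0)\Delta_n(t)\big].$$
Apply Lemma \ref{increment} with $\eps=\alpha/7$. The product
$|\Delta_n(0)\Delta_n(t)|$ is at most $C_\alpha n^{2\eps}$, and it vanishes unless
$(S_n(0),S_n(t))$ lies in a fixed set of at most $C_\alpha n^{4\eps}$ pairs. By
Lemma \ref{pair},
$$\frac{\prob(E_k(0)\cap E_k(t))}{p_k^2}
\le1+C_\alpha t^{-\alpha}\sum_{n\ge1}n^{6\eps-1-\alpha}\le C_\alpha t^{-\alpha}.$$
The theorem follows because $p_k\le2\prob(E_k)$ by Lemma \ref{first}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The passage from a correlation bound to a dimension bound is standard. We follow
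the method of Schramm and Steif \cite[Lemma 6.2]{SS}, and include the details.
For a finite measure $\mu$ on $[0,1]$ write $\|\mu\|$ for its mass and
$$I_\beta(\mu)=\iint|s-t|^{-\beta}\,\mu(ds)\,\mu(dt).$$
We use two classical facts.
\begin{itemize}
\item The energy method \cite[Theorem 4.27]{MP}: a compact set that carries a
nonzero measure with $I_\beta(\mu)<\infty$ has Hausdorff dimension at least
$\beta$.
\item The Hewitt--Savage law \cite{HS}: an event that depends on an i.i.d.\
sequence and is invariant under its finite permutations has probability $0$ or
$1$.
\end{itemize}

\begin{proof}
Fix $\beta\in(0,1)$ and $\alpha\in(0,1-\beta)$. For $k\ge J$ let
$$F_k=\{t\in[0,1]:E_k(t)\text{ occurs}\},\qquad
\mu_k(dt)=\frac{\ind_{F_k}(t)}{\prob(E_k)}\,dt .$$
Note that $\|\mu_k\|^2\le I_\beta(\mu_k)$. By stationarity, Fubini's theorem and
Theorem \ref{corr},
$$\expe\|\mu_k\|=1,\qquad
\expe I_\beta(\mu_k)\le C_\alpha\int_0^1\!\!\int_0^1|s-t|^{-\alpha-\beta}\,ds\,dt
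=:K<\infty.$$
The Paley--Zygmund inequality gives $\prob(\|\mu_k\|\ge1/2)\ge1/(4K)$, and
Markov's inequality gives $\prob(I_\beta(\mu_k)>8K^2)\le1/(8K)$. By Fatou's lemma
the event
$$H=\big\{\|\mu_k\|\ge1/2\text{ and }I_\beta(\mu_k)\le8K^2
\text{ for infinitely many }k\big\}$$
has probability at least $1/(8K)$.

On $H$, the masses of the measures along these $k$ are bounded, so a subsequence
converges weakly to a measure $\mu$ with $\|\mu\|\ge1/2$. The energy is lower
semicontinuous under weak convergence, so $I_\beta(\mu)\le8K^2$. Since the sets
$F_k$ decrease, $\mu$ is carried by $F=\bigcap_k\overline{F_k}$. Hence
$\dim F\ge\beta$.

As $E_k$ depends on finitely many steps, each point of
$\overline{F_k}\setminus F_k$ is a time at which some clock rings. There are only
countably many such times, and by \eqref{implies} every other point of $F$ lies
in $\Sexc$. Thus $\dim(\Sexc\cap[0,1])\ge\beta$ on $H$.

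The processes $X_n(\cdot)$ are i.i.d. Permuting the first $m$ of them does not
change $S_n(t)$ for any $n\ge m$ and any $t$, so it does not change $\Sexc$. The
bound $\dim(\Sexc\cap[0,1])\ge\beta$ therefore holds on the union of the images
of $H$ under the countably many finite permutations. This union is an invariant
event of positive probability, so it has probability one. Letting $\beta$
increase to $1$ along a sequence, we get $\dim\Sexc=1$ almost surely. In
particular $\Sexc$ is almost surely nonempty.
\end{proof}

\subsection{Remarks on the technique}

\begin{enumerate}
\item No result of \cite{H} was used. The argument therefore also gives a new
proof that recurrence of simple random walk on $\Z^2$ is dynamically sensitive.

\item To avoid the origin it would be enough to require $T_j>2$. The reason for
requiring $T_j>2^j$ is visible in Lemma \ref{increment}. Imposing the first $j$
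constraints costs a factor of at most $2^{O(j\log j)}$, while these constraints
typically delay $\sigma_j$ beyond $2^{j^{3/2}}$. The cost is thus smaller than
every power of the number of steps taken, which is why crude constants suffice.

\item For their events, Amir and Hoffman obtain a correlation bound of the form
$\exp(O((\log\log(1/t))^2))$ as $t\to0$. This is sharper than the bound stated in
Theorem \ref{corr}, but the extra precision is not needed for Theorem \ref{main}.
\end{enumerate}

\end{document}
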